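\documentclass[11pt,leqno,a4paper]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\ep}{\varepsilon}
\newcommand{\M}{\mathcal M}
\newcommand{\D}{\mathcal D}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\qed}{\hfill\rule{2.3mm}{2.3mm}\medskip}

\title{Uniform stabilization of the KdV equation on the half-line:\\ the optimal condition on the damping}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We consider the Korteweg--de Vries equation on the right half-line with a bounded damping coefficient $a\ge0$. We prove that exponential decay holds in $L^2((x+1)^mdx)$, $m\ge0$, if and only if the integrals of $a$ over all intervals of some fixed length have a positive lower bound. This settles a conjecture of Pazoto and Rosier. In $L^2$, neither the rate nor the constant depends on the size of the data. In the weighted spaces the rate is still independent of the data, and we find the optimal growth of the constant. We also characterize the decay in $L^2(e^{2bx}dx)$.
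\end{abstract}

\section{Introduction}

The Korteweg--de Vries (KdV) equation describes long waves in a shallow channel, and it is posed on a half-line when the channel is closed at one end. This paper deals with the long-time effect of a damping term in that setting, namely with the system
\begin{equation}\label{kdv}
\begin{cases}
u_t+u_x+u_{xxx}+uu_x+a(x)u=0,& x,t>0,\\
u(0,t)=0,& t>0,\\
u(x,0)=u_0(x),& x>0.
\end{cases}
\end{equation}
We always assume that $a\in L^\infty(\R^+)$ and $a\ge0$. We write $\|\cdot\|$ for the norm of $L^2(\R^+)$, $\|\cdot\|_m$ for that of $L^2_{(x+1)^mdx}$, and $L^2_b=L^2(\R^+,e^{2bx}dx)$. The energy satisfies
\begin{equation}\label{energy}
\frac{d}{dt}\|u\|^2=-u_x(0,t)^2-2\int_0^\infty au^2dx,
\end{equation}
and the question is which coefficients $a$ force it to decay exponentially. Building on the $L^2$ result of Linares and Pazoto \cite{LP}, Pazoto and Rosier proved the following.

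\begin{theorem}[\cite{PR}]\label{old}
Suppose that, for some $a_0,x_0>0$,
\begin{equation}\label{half}
a\ge a_0\quad\text{a.e. in }(x_0,\infty).
\end{equation}
For each integer $m\ge0$ and each $R>0$ there are $C,\nu>0$ such that $\|u(t)\|_m\le Ce^{-\nu t}\|u_0\|_m$ when $\|u_0\|_m\le R$. The same holds in $L^2_b$ if $4b^3+b<a_0$.
\end{theorem}

They conjectured that a damping acting on a periodic family of intervals is enough, and that a compactly supported one is not. Further results on unbounded domains are in \cite{CDFN}. The closest later work is that of Wang and Zhou \cite{WZ} on the whole line. They showed that the linear equation is exponentially stable in $L^2$ exactly when
\begin{equation}\label{thick}
\inf_x\int_x^{x+L}a(y)\,dy>0\quad\text{for some }L>0,
\end{equation}
and that \eqref{thick} suffices for small solutions of the nonlinear equation. For large data they require the undamped set to have finite measure, which excludes a periodic localized damping. Local controllability from measurable sets on the torus is proved in \cite{NWX}. On bounded domains, the large data decay estimates of \cite{PMVZ,Paz,RZ,LRZ} have constants that depend on a bound for the data.

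We show that \eqref{thick}, with the infimum over $x\ge0$, is necessary and sufficient for the nonlinear problem \eqref{kdv}. The coefficient is only measurable, and it need not be bounded below on any interval. Under \eqref{thick} there is $\nu>0$ such that, for \emph{all} data and all real $m\ge0$,
\begin{align}
\|u(t)\|&\le Ce^{-\nu t}\|u_0\|,\label{main0}\\
\|u(t)\|_m&\le C_me^{-\nu t}\big(\|u_0\|_m+\|u_0\|^{1+2m/3}\big),\label{mainm}
\end{align}
where $C,\nu$ depend only on $a$, and $C_m$ only on $a$ and $m$. If \eqref{thick} fails, there is no uniform decay at any rate, even for small data (Theorem \ref{thmA}). This gives both halves of the conjecture. To our knowledge, the uniformity in \eqref{main0} is new even under \eqref{half}. The exponent $1+2m/3$ is optimal for every $a$ (Proposition \ref{sharp}).

In $L^2_b$ we prove that the nonlinear problem is exponentially stable if and only if the linear one is (Theorem \ref{thmB}). Under \eqref{thick} this happens for all small $b$. Under \eqref{half} it happens for $b^3+b<a_0$, and this range cannot be enlarged.

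The proofs rest on a local observability inequality for solutions of any size. It involves only the space-time mass $\iint u^2dxdt$, which is invariant under the KdV scaling. Where this mass is small we invert the Miura map \cite{Miura} locally and treat the modified KdV equation as an evolution in $x$. Where it is large we reduce to the small case by testing the equation against a function adapted to a stopping time.

Several ingredients come from earlier work. Control of the space-time mass at the $H^{-1}$ level through the integrable structure is due to Buckmaster and Koch \cite{BK} and to Killip and Vi\c{s}an \cite{KV}. Lemma \ref{side} is a form of the sharp smoothing effect of \cite{KPV}. The positivity of the flux of $\int\phi u\,dx$ was exploited by Mu\~noz and Ponce \cite{MP}. Compactness--uniqueness arguments for damped KdV go back to \cite{PMVZ}, and our uniqueness step follows the classical scheme of Holmgren and Carleman. Our constants are not explicit, and we do not return to the derivative estimates of \cite{PR}.

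The paper is organized as follows. Section 2 recalls the well-posedness theory. Section 3 contains the observability inequality. Section 4 gives the decay estimates and their optimality.

\section{Global well-posedness}

Let $H^1_b=\{u;\ u,u_x\in L^2_b,\ u(0)=0\}$. We use \cite[Lemma 2.1 and Theorem 2.3]{PR}, whose proofs need only $0\le a\in L^\infty$. For $b>0$, the linear part of \eqref{kdv} generates a continuous semigroup $S(t)$ in $L^2_b$. For $u_0\in L^2_b$, system \eqref{kdv} has a unique solution in $C([0,\infty);L^2_b)\cap L^2_{loc}([0,\infty);H^1_b)$. We call such solutions \emph{strong}.

A strong solution has a trace $u_x(0,\cdot)\in L^2_{loc}$, and it satisfies two identities. If $w\in C^3$ and its derivatives are $O(e^{2bx})$, Kato's identity reads
\begin{equation}\label{kato}
\frac d{dt}\int wu^2+3\int w'u_x^2+w(0)u_x(0,t)^2+2\int awu^2=\int(w'+w''')u^2+\frac23\int w'u^3 .
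\end{equation}
If $\Phi$ is smooth in $x$, Lipschitz in $t$, compactly supported in $[0,\infty)\times(0,\infty)$, and $\Phi(0,t)=0$, then
\begin{equation}\label{weak}
\iint\Big[\frac12u^2\Phi_x+u(\Phi_t+\Phi_x+\Phi_{xxx}-a\Phi)\Big]=\int u_x(0,t)\Phi_x(0,t)\,dt .
\end{equation}
Both follow as in \cite[Section 2]{PR}, by viewing $uu_x\in L^1_{loc}(L^2_b)$ as a source term and approximating the data of the linear problem.

Suppose that $w'\ge0$ and $|w''|+|w'''|\le C_0w'$. Then
\[
\sup w'u^2\le2\|\sqrt{w'}u\|\,\|\sqrt{w'}u_x\|+C_0\|\sqrt{w'}u\|^2,\qquad
\int w'|u|^3\le(\sup w'u^2)^{1/2}\|\sqrt{w'}u\|\,\|u\| .
\]
By Young's inequality and \eqref{kato}, with $C=C(C_0)$,
\begin{equation}\label{kato2}
\frac d{dt}\int wu^2+2\int w'u_x^2+w(0)u_x(0,t)^2+2\int awu^2\le C(1+\|u\|^{4/3})\int w'u^2 .
\end{equation}

\begin{definition}
Let $m\ge0$ and $u_0\in L^2_{(x+1)^mdx}$. A \emph{mild solution} is a solution of \eqref{kdv}, weakly continuous in $L^2(\R^+)$, which on each $(0,T)$ is the weak-$*$ limit in $L^\infty(0,T;L^2)$ of strong solutions whose data lie in some $L^2_b$ and tend to $u_0$ in $L^2_{(x+1)^mdx}$.
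\end{definition}

Mild solutions exist, by \eqref{kato2} with $w=2-e^{-x}$ and Aubin's lemma. For $m\ge2$ they are those of \cite[Theorem 2.5]{PR}. The bounds \eqref{main0} and \eqref{mainm} pass to weak limits, so from now on we work with strong solutions.

\section{Local observability}

In this section we assume \eqref{thick}, with $L\ge2$. There are then $a_1,\gamma>0$ such that
\begin{equation}\label{E}
E:=\{a\ge a_1\}\quad\text{satisfies}\quad|E\cap(x,x+L)|\ge\gamma\quad\text{for all }x\ge0 .
\end{equation}
Our aim is the following estimate.

\begin{theorem}\label{obs}
For each $\ep>0$ there is $C=C(a,\ep)$ such that, for every strong solution and every $C^1$ weight $w>0$ with $0\le w'\le w$,
\[
\int_1^2\!\!\int_0^\infty wu^2\le C\int_0^3\Big(w(0)u_x(0,t)^2+\int_0^\infty awu^2\Big)dt+\ep\int_0^3\!\!\int_0^\infty wu^2 .
\]
\end{theorem}

We give $\R^2$ the metric $d((x,t),(x',t'))=\max(|x-x'|,|t-t'|^{1/3})$. Its balls are denoted by $B_r(p)$, and $B_r=B_r(0)$. For a rectangle $I\times J$, let $\mathcal S(I\times J)$ be the set of real $q\in C(\bar J;L^2(I))\cap L^2(J;H^1(I))$ which solve
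\begin{equation}\label{q}
q_t+\beta q_x+q_{xxx}-6qq_x+\alpha(x)q=0
\end{equation}
for some constant $\beta\in[0,1]$ and some measurable $\alpha$ with values in $[0,1]$. For $r\le1$, the rescaling $q\mapsto r^2q(x_0+rx,t_0+r^3t)$ preserves this class and the integral $\iint q^2$. We put $J_0=(-64,64)$, so that $B_4=(-4,4)\times J_0$.

\subsection{A local Miura transform}

Fix $\theta\in C_c^\infty(-1,1)$ with $\theta\ge0$ and $\int\theta=1$.

\begin{lemma}\label{miura}
There are $\ep_0,C>0$ with the following property. If $q\in\mathcal S(B_4)$ and $\sigma^2:=\iint_{B_4}q^2\le\ep_0$, there are functions $v,f$ on $(-2,2)\times J_0$ such that $\int\theta v\,dx=0$,
\begin{gather}
q=v_x+v^2,\qquad v_t+\beta v_x+v_{xxx}-2(v^3)_x=f,\qquad f_x+2vf=-\alpha q,\label{mkdv}\\
\|v\|_{L^\infty_tL^2_x}+\|v\|_{L^2_tH^1_x}+\|v\|_{L^6}+\|f\|_{L^2_tL^\infty_x}\le C\sigma .\label{mbound}
\end{gather}
\end{lemma}

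\pf For an interval $I$, let $[q]_I$ be the smallest $L^2(I)$ norm of a primitive of $q$.

{\sc Step 1. Construction under an a priori bound.}
Let $q\in\mathcal S((-2,2)\times J)$ with $|J|\ge1$. Suppose that $[q(t)]_{(-2,2)}\le\delta_0$ on $J$, where $\delta_0$ is a small universal constant. Norms in this step are taken on $(-2,2)$.

Let $Pg$ be the primitive of $g$ with $\int\theta Pg=0$, so that $\|Pg\|_\infty\le\|g\|_{L^1}$. By the contraction principle in $L^2$, the equation $v=Pq-P(v^2)$ has a unique small solution, which depends continuously on $q$. It satisfies $q=v_x+v^2$, $\int\theta v=0$, and
\begin{equation}\label{vb}
\|v\|_{L^2}\le C[q]_{(-2,2)},\qquad \|v\|_\infty+\|v^2\|_{L^2}+\|v\|_{H^1}\le C\|q\|_{L^2}.
\end{equation}
In particular $v\in C(\bar J;H^1)\cap L^2(J;H^2)$.

We check that $v_t\in L^2(J;H^{-1})$. Let $D_h$ be the difference quotient in time and $k=v(t+h)+v(t)$. Then $(\partial_x+k)D_hv=D_hq$ and $\int\theta D_hv=0$. Given $\varphi\in H^1_0$, choose $c$ with $\int e^{-Pk}(\varphi-c\theta)=0$. The equation $-\Psi'+k\Psi=\varphi-c\theta$ then has a solution $\Psi\in H^2_0$ with $\|\Psi\|_{H^2}\le C_q\|\varphi\|_{H^1}$, and $\int\varphi D_hv=\int\Psi D_hq$. Since $q_t\in L^2(J;H^{-2})$, the assertion follows.

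Define $f\in L^2(J;H^{-1})$ by the second equation in \eqref{mkdv}. Miura's identity
\[
(\partial_x+2v)f=q_t+\beta q_x+q_{xxx}-6qq_x
\]
is valid at this regularity, and it gives the third equation. Thus $(e^{2Pv}f)_x=-e^{2Pv}\alpha q$. Also, since $\int\theta v_t=0$,
\[
\int\theta f=\int\big[2\theta'v^3-(\beta\theta'+\theta''')v\big].
\]
Together with \eqref{vb}, these two relations give $\|f\|_\infty\le C\|q\|_{L^2}$.

Take $\phi\in C_c^\infty(-2,2)$ with $\phi\ge0$ and $\phi=1$ on $[-1,1]$. Then
\[
\frac d{dt}\int\phi v^2=\int\big[(\phi'''+\beta\phi')v^2-3\phi'(v_x^2+v^4)+2\phi vf\big]=O(\|q\|_{L^2}^2).
\]
Integrating from a time $s$ and averaging over $s\in J$, we get $\sup_t\int\phi v^2\le C\iint q^2$. As $q=v_x+v^2$, we conclude that
\begin{equation}\label{improve}
\sup_{t\in J}\,[q(t)]_{(-1,1)}\le C_1\|q\|_{L^2((-2,2)\times J)}.
\end{equation}

{\sc Step 2. Removal of the a priori bound.}
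Let $q\in\mathcal S(B_4)$. For $0<s\le1/2$ put
\[
N(s)=\sup\big\{r^{1/2}[q(t)]_{(x-r,x+r)};\ t\in J_0,\ |x|<4,\ 0<r\le s(4-|x|)\big\}.
\]
The quantity $r^{1/2}[q]_{(x-r,x+r)}$ is scale invariant. Since $q\in C(\bar J_0;L^2)$, we have $N(s)\to0$ as $s\to0$.

Let $s\le1/8$. Covering an interval of radius $r$ by a fixed number of overlapping intervals of radius $r/8$, we find $N(4s)\le C_2N(s)$. If $N(4s)\le\delta_0$, then \eqref{improve}, rescaled and applied on time intervals of length $r^3$, gives $N(2s)\le C_1\sigma$. Choose $\ep_0$ with $C_1C_2\sqrt{\ep_0}\le\delta_0$. Then
\[
N(s)\le\delta_0/C_2\quad\Longrightarrow\quad N(2s)\le C_1\sigma\le\delta_0/C_2 .
\]
By induction on dyadic $s$ we obtain $N(1/8)\le C_1\sigma$, and so $N(1/2)\le C_1C_2\sigma\le\delta_0$. Hence Step 1 applies on $(-2,2)\times J_0$, with $[q(t)]_{(-2,2)}\le C\sigma$. This gives \eqref{mbound}, the $L^6$ bound coming from $\int v^6\le C\|v\|_{L^2}^4\|v\|_{H^1}^2$.
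\qed

\subsection{The equation as an evolution in $x$}

Let a hat denote the Fourier transform in $t$, with dual variable $\tau$. Let $\lambda_j(\tau)$, $j=1,2,3$, be the roots of $\lambda^3=-(1+i\tau)$, where $\lambda_1$ is closest to the imaginary axis. Then $|\operatorname{Re}\lambda_j|\ge|\lambda_j|/2$ for $j=2,3$. The product of the three real parts is $-1/4$, so $|\operatorname{Re}\lambda_1|\le1$.

\begin{lemma}\label{side}
Let $z,F,G\in L^2(\R^2)$ have compact support and satisfy $z_t+z+z_{xxx}=F_x+G$. Put
\[
Y_j=\lambda_j\hat z+\hat z_x+\lambda_j^{-1}(\hat z_{xx}-\hat F),\qquad H_j=\hat F+\lambda_j^{-1}\hat G .
\]
Then
\begin{equation}\label{Y}
\partial_xY_j=\lambda_jY_j+H_j,\qquad3\hat z_x=\sum_jY_j,\qquad3\hat z=\sum_j\lambda_j^{-1}Y_j .
\end{equation}
The map $x\mapsto Y(x)$ is continuous into $L^2(\R_\tau)^3$, whose norm we denote by $|\cdot|_2$, and
\begin{gather}
\|z(x)\|_{L^2\cap L^6}+\|z_x(x)\|_{L^2}\le C|Y(x)|_2\le C'(\|F\|_{L^2}+\|G\|_{L^2}),\label{trace}\\
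\int|Y_j|^2dx\le4|\lambda_j|^{-2}\int|H_j|^2dx\qquad(j=2,3).\label{ell}
\end{gather}
Here $C'$ depends only on the size of the support. Finally, for real $\varphi\in C^2(\R)$,
\begin{equation}\label{carl}
\int\varphi''e^{2\varphi}|Y(x)|_2^2\,dx\le\int e^{2\varphi}|H(x)|_2^2\,dx .
\end{equation}
\end{lemma}

\pf For a.e.\ $\tau$ we have $(\hat z_{xx}-\hat F)_x=\lambda_j^3\hat z+\hat G$. This gives \eqref{Y}, since $\sum\lambda_j=\sum\lambda_j^{-1}=\sum\lambda_j^{-2}=0$.

The function $Y_j(\cdot,\tau)\in H^1(\R)$ has compact support. We may therefore integrate its equation in the direction in which $|e^{\lambda_jx}|$ does not grow. This yields $\sup_x|Y_j|\le\int|H_j|dx$, and also \eqref{ell} by Young's inequality. Continuity follows by dominated convergence, and \eqref{trace} from $H^{1/3}(\R)\subset L^6(\R)$.

For \eqref{carl}, let $y=e^{\varphi-ix\operatorname{Im}\lambda_j}Y_j$. Then
\[
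\int e^{2\varphi}|H_j|^2dx=\int|y'-(\varphi'+\operatorname{Re}\lambda_j)y|^2dx\ge\int\varphi''|y|^2dx ,
\]
and we integrate in $\tau$.
\qed

The lemma can be localized. Suppose that $v_t+v_{xxx}=F^0_x+G^0$ on a rectangle, with $v,v_x,F^0,G^0\in L^2$. For cut-off functions $\zeta(x)$ and $\chi(t)$, the lemma applies to $z=\zeta\chi v$ with
\begin{equation}\label{loc}
F=\chi(\zeta F^0+3\zeta'v_x),\qquad G=\chi(\zeta G^0-\zeta'F^0+\zeta'''v)+\zeta(\chi'+\chi)v .
\end{equation}

\subsection{Solutions of small mass}

\begin{proposition}\label{small}
After decreasing $\ep_0$, the following holds. For all $\gamma',\eta>0$ there is $C$ such that, if $q\in\mathcal S(B_4)$, $\iint_{B_4}q^2\le\ep_0$, and $\omega\subset(-1,1)$ has measure at least $\gamma'$, then
\[
\iint_{B_1}q^2\le C\iint_{B_4}({\bf 1}_\omega+\alpha^2)q^2+\eta\iint_{B_4}q^2 .
\]
\end{proposition}

\pf Suppose that the estimate fails with $C=n$ for some $q_n,\alpha_n,\beta_n,\omega_n$. Let $\sigma_n=\|q_n\|_{L^2(B_4)}$, and let $v_n,f_n$ be given by Lemma \ref{miura}. We divide $q_n,v_n,f_n$ by $\sigma_n$ and keep the same names. Then \eqref{mbound} holds with right-hand side $C$, and
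\begin{equation}\label{contra}
\iint_{B_1}q_n^2\ge\eta,\qquad\iint_{B_4}({\bf 1}_{\omega_n}+\alpha_n^2)q_n^2\to0 .
\end{equation}

{\sc Step 1. The limit.}
Along a subsequence, $\sigma_n\to\sigma\in[0,\sqrt{\ep_0}]$, $\beta_n\to\beta$, $f_n\rightharpoonup f$ in $L^2$, and ${\bf 1}_{\omega_n}\rightharpoonup\vartheta$ weakly-$*$, with $\int\vartheta\ge\gamma'$. By Aubin's lemma and the $L^6$ bound, we may also assume that $v_n\to v$ in $L^4((-2,2)\times J_0)$. The limit satisfies the same bounds, $\int\theta v\,dx=0$, and
\begin{equation}\label{lim}
v_t+\beta v_x+v_{xxx}-2\sigma^2(v^3)_x=f,\qquad f_x+2\sigma vf=0 .
\end{equation}
Put $q=v_x+\sigma v^2$.

For $\chi\in C_c^\infty(J_0)$, the equation for $v_n$ shows that $\int\chi v_ndt$ is bounded in $H^2(-2,2)$. Hence $\int\chi q_ndt\to\int\chi q\,dt$ strongly in $L^2(-2,2)$. By \eqref{contra}, $q=0$ a.e.\ on $\{\vartheta>0\}\times J_0$.

By Lemma \ref{side} and \eqref{loc}, $v$ and $v_x$ are continuous in $x$ with values in $L^6_{loc}(J_0)$ and $L^2_{loc}(J_0)$, respectively. So $q(x,\cdot)=0$ for every $x$ in the set $\Sigma$ of density points of $\{\vartheta>0\}$. This set has positive measure and no isolated point.

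{\sc Step 2. Cauchy data.}
Fix $x_0\in\Sigma$. Put $h=v(x_0,\cdot)$ and $c=f(x_0,\cdot)$, so that $f=c\exp(-2\sigma\int_{x_0}^xv)$. The distribution
\[
s:=v_{xx}-2\sigma^2v^3=q_x-2\sigma vq
\]
satisfies $s_x=f-v_t-\beta v_x$. Thus $s$, and then $q$, are $C^1$ functions of $x$ when tested in $t$. Since $\Sigma$ has no isolated point, we get successively $q_x=0$, $s=0$ and $s_x=0$ on $\Sigma$. At $x_0$, the last relation reads
\[
h'=c+\beta\sigma h^2 .
\]
The norms of $h$ and $c$ in $L^2(J_0)$ have universal bounds, and hence so does $\|h\|_\infty$. We fix $\ep_0$ so small that $6\sigma\|h\|_\infty\le1$. Then
\[
v^\flat=\frac{h(t)}{1+\sigma h(t)(x-x_0)}
\]
is bounded on $(-2,2)\times J_0$, and $v^\flat_x+\sigma(v^\flat)^2=0$. A direct computation shows that $v^\flat$ solves \eqref{lim} with $f^\flat=c\exp(-2\sigma\int_{x_0}^xv^\flat)$.

The functions $v$ and $v^\flat$ agree at $x=x_0$, together with their first two derivatives in $x$. Therefore $z=(v-v^\flat){\bf 1}_{x>x_0}$ solves, on $(-\infty,2)\times J_0$,
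\[
z_t+\beta z_x+z_{xxx}=(Vz)_x+g,\qquad|V|\le C(1+z^2),\qquad|g|\le C|c(t)|\int_{-\infty}^x|z|\,dy .
\]

{\sc Step 3. Unique continuation.}
Let $J'$ be a compact subinterval of $J_0$. Choose a smooth $\xi(t)\ge0$ equal to $0$ on $J'$ and to $4$ near the ends of $J_0$. For $x<2$, the function $Z(x,t)=z(x-\xi(t),t)$ has compact support in $t$ and vanishes for $x<x_0$. It solves $Z_t+Z+Z_{xxx}=F_x+G$ with $F,G\in L^2$ and
\[
|F|\le C(|Z|+|Z|^3),\qquad|G|\le|Z|+C|c(t)|\int_{-\infty}^x|Z|\,dy .
\]
Fix $x_2\in(x_0,2)$. Apply Lemma \ref{side} to $\zeta Z$, where $\zeta=1$ for $x\le x_2$ and $\zeta=0$ near $2$. Using \eqref{trace}, the bound $c\in L^2$ and the embedding $L^{6/5}(\R)\subset H^{-1/3}(\R)$, we obtain
\[
|H(x)|_2\le C|Y(x)|_2+C\int_{x_0}^x|Y(y)|_2\,dy\qquad(x_0\le x\le x_2).
\]
Take $\varphi=k(3-x)^2/2$ in \eqref{carl}. As $\varphi$ decreases for $x<3$, we get
\[
(k-C)\int_{x_0}^{x_2}e^{2\varphi}|Y|_2^2\,dx\le Ce^{2\varphi(x_2)},
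\]
with $C$ independent of $k$. Letting $k\to\infty$ gives $Y=0$ on $(x_0,x_2)$.

Since $J'$ and $x_2$ are arbitrary, $v=v^\flat$ for $x>x_0$. The symmetry $v(x,t)\mapsto-v(-x,-t)$ gives the same for $x<x_0$. Now $v^\flat$ has the sign of $h$, and $\int\theta v\,dx=0$. Hence $v=0$.

{\sc Step 4. Strong convergence.}
Let $z_n=\zeta\chi v_n$, with cut-offs equal to $1$ on $[-1,1]$. The functions $F_n,G_n$ of \eqref{loc} are bounded in $L^2$, and $z_n\to0$ in $L^2$. For $|x|\le1$ we have
\[
F_n=(2\sigma_n^2v_n^2-\beta_n)z_n,\qquad z_{n,x}=\chi(q_n-\sigma_nv_n^2).
\]
By \eqref{trace} with wider cut-offs, $v_n(x,\cdot)$ is bounded in $L^6(\operatorname{supp}\chi)$, uniformly in $n$ and $|x|\le1$. So $\|F_n(x)\|_{L^2}\le C\|z_n(x)\|_{L^2\cap L^6}$. Also $z_{n,x}\to0$ in $L^2(\omega_n\times\R)$, by \eqref{contra} and since $v_n\to0$ in $L^4$.

Fix $N\ge1$, and let $y_n(x)$ be the norm of $Y_{n,1}(x,\cdot)$ in $L^2(|\tau|>N)$. Put $e_n=N^{-1/3}+N^{1/3}\|z_n\|_{L^2}$. By \eqref{ell}, the norms of $Y_{n,2}$, $Y_{n,3}$ and $\hat G_n/\lambda_1$ in $L^2(\R\times\{|\tau|>N\})$ are at most $Ce_n$. We integrate the equation for $Y_{n,1}$, using $|\operatorname{Re}\lambda_1|\le1$ and the bound on $F_n$. This gives
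\[
y_n(x)\le Cy_n(x')+C\Big|\int_{x'}^xy_n\Big|+Ce_n\qquad(|x|,|x'|\le1).
\]
Apply Gronwall's lemma and average over $x'\in\omega_n$. Since $Y_1=3\hat z_x-Y_2-Y_3$, we find
\[
\sup_{|x|\le1}y_n\le C\|z_{n,x}\|_{L^2(\omega_n\times\R)}+Ce_n .
\]
On $\R\times\{|\tau|\le N\}$, the equation shows that $\hat z_{n,xx}$ is bounded in $L^2$, so $\hat z_{n,x}\to0$ there by interpolation. Altogether,
\[
\limsup_{n\to\infty}\|q_n\|_{L^2(B_1)}\le CN^{-1/3},
\]
with $C$ independent of $N$. For large $N$ this contradicts \eqref{contra}.
\qed

\subsection{Solutions of arbitrary mass}

For a strong solution $u$, let $\mu$ be the measure $u^2dxdt$, and write $\mu(p,r)=\mu(B_r(p))$.

\begin{proposition}\label{int}
Let $\delta,\ep\in(0,1]$. Let $I$ be a closed interval of length $L$ whose $\delta$-neighborhood $I^*$ lies in $\R^+$. Put
\[
Q=I\times(1,2),\qquad Q^*=I^*\times(0,3),\qquad\M=\mu(Q^*),\qquad\D=\iint_{Q^*}au^2 .
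\]
Then $\mu(Q)\le C\D+\ep\M$, where $C$ depends only on $a,\delta,\ep$.
\end{proposition}

\pf Put $\ep_1=36\ep_0$ and $\Omega=I\times[1/2,5/2]$. Let $r_0\le\delta/10$ be small, with $r_0^3\|a\|_\infty\le1$. For $p=(x_0,t_0)\in\Omega$ and $\ell\le r_0$, the function $-\frac16\ell^2u(x_0+\ell x,t_0+\ell^3t)$ belongs to $\mathcal S(B_4)$. Proposition \ref{small} therefore gives
\begin{equation}\label{scaled}
\mu(p,\ell)\le C(\gamma',\eta)\iint_{B_{4\ell}(p)}({\bf 1}_\omega+a)u^2+\eta\,\mu(p,4\ell)
\end{equation}
whenever $\mu(p,4\ell)\le\ep_1$, $\omega\subset(x_0-\ell,x_0+\ell)$ and $|\omega|\ge\gamma'\ell$.

\medskip
{\sc Claim 1.} If $r_0$ is small enough, there is $c>0$ such that $\mu(p,2r)\ge(1+c)\mu(p,r)$ whenever $r\le r_0$, $B_{2r}(p)\subset Q^*$ and $\mu(p,r)\ge\ep_1$.

Use \eqref{weak} with $\Phi=(x-x_0)\,\zeta\big(\frac{x-x_0}r,\frac{t-t_0}{r^3}\big)$, where $\zeta\in C_c^\infty(B_2)$ equals $1$ on $B_1$. On $B_r(p)$ we have $\Phi_x=1$ and $\Phi_t+\Phi_{xxx}=0$. Everywhere, $|\Phi|+|\Phi_x|\le C$ and $|\Phi_t+\Phi_{xxx}|\le Cr^{-2}$. With $A=\mu(p,2r)-\mu(p,r)$, the Cauchy--Schwarz inequality gives
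\[
\mu(p,r)\le C\big(A+\sqrt A+r^2\sqrt{\mu(p,r)}\big).
\]
For small $r_0$ the last term is absorbed. As $\mu(p,r)\ge\ep_1$, it follows that $A\ge c\mu(p,r)$.

\medskip
For $p\in\Omega$ define
\[
\rho(p)=\max\{r\le r_0;\ \mu(p,r)\le\ep_1\}>0 .
\]
By the inclusion of balls, $\rho$ is $1$-Lipschitz for the metric $d$.

\medskip
{\sc Claim 2.} $\iint_\Omega\rho^{-4}\le C(1+\M)$.

Let $r_j=2^{-j}r_0$, and let $p$ satisfy $\rho(p)<r_0$. Among the $r_j\ge\rho(p)$, choose the radius $r$ that maximizes $r^{-4}\mu(p,r)^{1/2}$. Comparing with the smallest of these radii, we see that $\rho(p)^{-4}\le Cr^{-4}\mu(p,r)^{1/2}$. If $r=r_0$, this is at most $C\sqrt\M$. Otherwise $\mu(p,2r)\le2^8\mu(p,r)$, and so
\[
\rho(p)^{-4}\le Cr^{-4}\frac{\mu(p,r)}{\mu(p,2r)^{1/2}}\le Cr^{-4}\int_{B_r(p)}g(p',r)\,d\mu(p'),\qquad
g(p',r)=\frac{{\bf 1}_{\{\mu(p',2r)\ge\ep_1\}}}{\max(\ep_1,\mu(p',r))^{1/2}} .
\]
Here we used that $B_r(p')\subset B_{2r}(p)$ and $B_r(p)\subset B_{2r}(p')$ for $p'\in B_r(p)$. By Claim 1, the series $\sum_{j\ge1}g(p',r_j)$ is dominated by a fixed geometric series. Summing over the possible values of $r$ and integrating in $p$ proves the claim.

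\medskip
{\sc Step 1. The case of large $\M$.}
Let $\gamma'=\gamma/(2L+4)$. Let $E'$ be the set of $x\in E\cap I$ such that $|E\cap(x-r,x+r)|\ge\gamma'r$ for all $r\le1$. A compact subset of $(E\cap I)\setminus E'$ is covered, with overlap at most $2$, by intervals on which this inequality fails. Its measure is thus at most $\gamma'(L+2)$. Hence $|E'|\ge\gamma/2$.

Put $\ell=\rho/8$. Fix $x_0\in E'$, write $\ell(t)=\ell(x_0,t)$ for $t\in[1/2,5/2]$, and define $\tilde\ell$ by
\[
\tilde\ell(t)^3=\inf_s\big\{(\ell(s)/2)^3+|t-s|\big\}.
\]
Then $\tilde\ell^3$ is $1$-Lipschitz. Since $|\ell(t)-\ell(s)|\le|t-s|^{1/3}/8$, we also have $\frac7{16}\ell\le\tilde\ell\le\frac12\ell$.

Let $\Theta$ and $\Theta_0$ be smooth functions increasing from $0$ to $1$, with $\Theta'$ supported in $(-1,1)$, $\Theta_0'$ supported in $I^*$, and $\Theta_0'\ge c>0$ on $I$. Let $\chi\in C_c^\infty(3/4,9/4)$ be nonnegative and equal to $1$ on $[1,2]$. We apply \eqref{weak} to
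\[
\Phi=\chi(t)\Big[\Theta\Big(\frac{x-x_0}{\tilde\ell(t)}\Big)-\Theta_0(x)\Big],
\]
which has compact support in $Q^*$. The function $\Phi_t+\Phi_x+\Phi_{xxx}-a\Phi$ is $O(\ell^{-3})$ on the layer
\[
\Lambda=\{|x-x_0|<\tilde\ell(t),\ t\in\operatorname{supp}\chi\},
\]
and it is $O(1)$ elsewhere. Therefore
\[
\mu(Q)\le C\iint_\Lambda\big(\ell^{-1}u^2+\ell^{-3}|u|\big)+C\sqrt\M .
\]
For $\eta\in(0,1)$ we have $\ell^{-3}|u|\le\eta^{-1}\ell^{-1}u^2+\eta\ell^{-5}$. Moreover, if $(x,t')\in\Lambda$ and $|t-t'|<(\ell(t')/2)^3$, then $|\ell(t)-\ell(t')|\le\ell(t')/16$ and $(x,t')\in B_{\ell(t)}(x_0,t)$. By Fubini's theorem,
\[
\mu(Q)\le C\int_{1/2}^{5/2}\Big(\eta^{-1}\mu\big((x_0,t),\ell(t)\big)+\eta\Big)\frac{dt}{\ell(t)^4}+C\sqrt\M .
\]
Insert \eqref{scaled}, with $\omega=E\cap(x_0-\ell,x_0+\ell)$ and with $\eta^2$ in place of $\eta$. Then average over $x_0\in E'$. This gives
\[
\mu(Q)\le C_\eta\iint_\Omega\ell(p)^{-4}\Big(\iint_{B_{4\ell(p)}(p)}au^2\Big)dp+C\eta\iint_\Omega\ell^{-4}+C\sqrt\M .
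\]
If two balls $B_{4\ell(p)}(p)=B_{\rho(p)/2}(p)$ meet, the ratio of their radii is at most $3$, because $\rho$ is $1$-Lipschitz. So the first term is at most $C_\eta\D$, by Fubini's theorem. Claim 2 now yields
\[
\mu(Q)\le C_\eta\D+C\eta(1+\M)+C\sqrt\M ,
\]
with $C$ independent of $\eta$. Choosing $\eta$ small proves the proposition when $\M\ge M$, for some $M=M(a,\delta,\ep)$.

{\sc Step 2. The case $\M\le M$.}
By Claim 1, $\rho$ now has a positive lower bound on $\Omega$ that does not depend on $u$. Choose an integer $n$ such that $\ell=L/n$ satisfies $4\ell\le\rho$ on $\Omega$ and $100(n+1)\ell^3\le1/2$. For $0\le i\le n$ and $0\le k\le n+1$, put
\[
x_i=\min I+i\ell,\qquad U_i=(x_i-\ell,x_i+\ell),\qquad T_k=(1-100k\ell^3,\,2+100k\ell^3).
\]
Let $k\le n$, and let $\omega\subset U_i$ have measure at least $\gamma/(n+1)$. Summing \eqref{scaled} over balls centered on $\{x_i\}\times T_k$, we obtain, for every $\eta>0$,
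\[
\mu(U_i\times T_k)\le C_\eta\big(\mu(\omega\times T_{k+1})+\D\big)+\eta\M .
\]
By \eqref{E}, for some index $i_0$ we may take $\omega=E\cap U_{i_0}$ and $k=n$. In that case $\mu(\omega\times T_{k+1})\le\D/a_1$. We then move from $i_0$ to its neighbors, taking $\omega=U_i\cap U_{i\pm1}$ and lowering $k$ by one at each move. By induction, for every $i$ and every $\eta>0$,
\[
\mu(U_i\times T_{n-|i-i_0|})\le C'_\eta\D+\eta\M .
\]
Summing over $i$ finishes the proof.
\qed

\subsection{The boundary}

\begin{lemma}\label{bdry}
Let $\M=\mu((0,2)\times(0,3))$ and $\D_0=\int_0^3u_x(0,t)^2dt$. For each $\ep\in(0,1)$ there are $\delta\in(0,1)$ and $C$, depending only on $a$ and $\ep$, such that
\[
\mu((0,\delta)\times(1,2))\le C\D_0+\ep\M .
\]
\end{lemma}

\pf Let $\delta_1=\ep/4$. Take $\phi\in C_c^\infty([0,2))$ with $\phi=x$ on $[0,\delta_1]$ and $\phi'\ge-2\delta_1$. Identity \eqref{weak} with $\Phi=\chi(t)\phi(x)$, where $0\le\chi\le1$ is as above, gives
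\[
\mu((0,\delta_1)\times(1,2))\le2\delta_1\M+C_\ep\sqrt\M+C\sqrt{\D_0}.
\]
This proves the estimate for every $\delta\le\delta_1$ when $\M\ge M$, for some $M=M(a,\ep)$.

Suppose that $\M\le M$. Let $w=(2-x)_+^4$, $k=-w'$, $y=\int wu^2$ and $N=\|u\|_{L^2(0,2)}$. Since $k$ decreases and $u(0,t)=0$, we have $\sup ku^2\le2\|\sqrt ku\|\,\|\sqrt ku_x\|$. By H\"older's inequality, $\|\sqrt ku\|^2\le Cy^{2/3}N^{2/3}$. Hence
\[
\int k|u|^3\le\|\sqrt ku_x\|^2+C\|\sqrt ku\|^2N^{4/3}\le\|\sqrt ku_x\|^2+C(1+y)N^2 .
\]
Identity \eqref{kato} then gives
\[
y'\ge2\int ku_x^2-16u_x(0,t)^2-C(1+y)N^2 .
\]
Choose $t_1\in(2,3)$ with $y(t_1)\le16\M$. Since $\int_0^3N^2dt=\M\le M$, Gronwall's lemma, applied backward from $t_1$, gives $y\le C_M(\M+\D_0)$ on $(0,t_1)$. Integrating once more, we get $\int_1^2\!\int_0^1u_x^2\le C_M(\M+\D_0)$. Therefore
\[
\mu((0,\delta)\times(1,2))\le C_M\delta^2(\M+\D_0),
\]
and it suffices to take $\delta\le\delta_1$ small.
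\qed

\noindent{\bf Proof of Theorem \ref{obs}.}
Given $\ep'\in(0,1)$, take $\delta$ from Lemma \ref{bdry}. Apply Proposition \ref{int}, with parameters $\delta$ and $\ep'$, to the intervals $I_k=[\delta+kL,\delta+(k+1)L]$, $k\ge0$. The intervals $(0,2)$ and $I_k^*$ overlap at most three times, and on each of them $\sup w\le e^{L+2}\inf w$. Multiply the boundary estimate by $w(0)$ and the $k$-th interior estimate by $\inf_{I_k^*}w$, and add. The theorem follows if $3e^{L+2}\ep'\le\ep$.
\qed

\section{Asymptotic behavior}

\subsection{Decay in $L^2_{(x+1)^mdx}$}

\begin{theorem}\label{thmA}
Let $a\in L^\infty(\R^+)$, $a\ge0$. The following assertions are equivalent.
\begin{enumerate}
\item[(i)] Condition \eqref{thick} holds.
\item[(ii)] There are $C,\nu>0$ such that \eqref{main0} holds for all mild solutions.
\item[(iii)] There is $\nu>0$, and for each $m\ge0$ there is $C_m$, such that \eqref{mainm} holds for all mild solutions with data in $L^2_{(x+1)^mdx}$.
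\item[(iv)] There are $m\ge0$, $R>0$ and a function $\varpi(t)\to0$ such that $\|u(t)\|_m\le\varpi(t)\|u_0\|_m$ for all strong solutions with $\|u_0\|_m\le R$.
\end{enumerate}
\end{theorem}

\pf Clearly (iii)$\Rightarrow$(ii)$\Rightarrow$(iv). Assume (i).

\medskip
{\sc Claim 3.} There are $\kappa_0\in(0,1]$ and $C,\nu>0$, depending only on $a$, with the following property. If $u_0\in L^2_b$ and the weight $0<w=O(e^{2bx})$ satisfies
\[
0\le w'\le\frac{\kappa_0\,w}{1+\|u_0\|^{4/3}},\qquad|w''|+|w'''|\le2w',
\]
then $W(t):=\int wu^2dx$ satisfies $W(t)\le Ce^{-2\nu t}W(0)$.

Let $D(t)=w(0)u_x(0,t)^2+\int awu^2$. By \eqref{energy} and \eqref{kato2}, we have $W'+D\le\kappa W$, where $\kappa$ is a universal multiple of $\kappa_0$. If $\kappa\le1/9$, then $W(t)\le2W(s)$ for $0\le s\le t\le3$. In particular
\[
\int_0^3D\,dt\le W(0)-W(3)+6\kappa W(0).
\]
Let $C_*$ be the constant of Theorem \ref{obs} for $\ep=1/48$, and require also that $C_*\kappa\le1/48$. Then
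\[
\frac12W(3)\le\int_1^2W\,dt\le C_*\big(W(0)-W(3)\big)+\frac14W(0).
\]
Thus $W(3)\le\frac{C_*+1/4}{C_*+1/2}\,W(0)$. Since $\|u(t)\|$ does not increase, this can be iterated, and the claim follows.

\medskip
Apply Claim 3 to $w=(x+K)^m$ with $K=(m+2)(1+\|u_0\|^{4/3})/\kappa_0$. We obtain
\[
\|u(t)\|_m^2\le Ce^{-2\nu t}\int(x+K)^mu_0^2\,dx\le C2^me^{-2\nu t}\big(\|u_0\|_m^2+K^m\|u_0\|^2\big),
\]
which is (iii).

It remains to show that (iv) implies (i). If (i) fails, then for each $n$ there is $y_n\ge0$ with $\int_{y_n}^{y_n+2n}a\le1$. Fix $\varphi\in C_c^\infty(0,1)$ with $\|\varphi\|=1$, and let
\begin{equation}\label{phin}
\varphi_n(x)=n^{-1/2}\varphi\Big(\frac{x-y_n-n}n\Big).
\end{equation}
Then $\|\varphi_n'\|_{H^2}+\|a\varphi_n\|\to0$. On the support of $\varphi_n$, the function $x+1$ varies by a factor at most $2$. Take $u_0=\epsilon_n\varphi_n$, with $0<\epsilon_n\le1$ so small that $\|u_0\|_m\le R$. Since $\|u(t)\|\le\epsilon_n$,
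\[
\frac d{dt}\int u\varphi_n=\int\Big[u(\varphi_n'+\varphi_n'''-a\varphi_n)+\frac12u^2\varphi_n'\Big]=o(\epsilon_n)
\]
uniformly in $t$. For each fixed $T$ and large $n$ we thus have $\int u(T)\varphi_n\ge\epsilon_n/2$. Hence $\|u(T)\|_m\ge2^{-1-m/2}\|u_0\|_m$, which contradicts (iv).
\qed

\begin{remark}\rm
Proposition \ref{int} does not use the boundary condition. Consider the same equation on $\R$, with the infimum in \eqref{thick} taken over $\R$. The proof above then gives \eqref{main0} for every solution in $C([0,\infty);L^2(\R))\cap L^2_{loc}([0,\infty);H^1_{loc})$ that satisfies the energy identity. So the small data result of \cite{WZ} extends to all data.
\end{remark}

\subsection{Decay in $L^2_b$}

\begin{theorem}\label{thmB}
Let $a\in L^\infty(\R^+)$, $a\ge0$, and $b>0$. The following assertions are equivalent.
\begin{enumerate}
\item[(i)] The linear semigroup $S(t)$ is exponentially stable in $L^2_b$.
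\item[(ii)] There are $C,\nu>0$ such that, for all $u_0\in L^2_b$,
\[
\|u(t)\|_{L^2_b}\le C\exp\big(C\|u_0\|^{4/3}\big)\,e^{-\nu t}\|u_0\|_{L^2_b}.
\]
\item[(iii)] There are $C,\nu,R>0$ such that $\|u(t)\|_{L^2_b}\le Ce^{-\nu t}\|u_0\|_{L^2_b}$ when $\|u_0\|_{L^2_b}\le R$.
\end{enumerate}
These assertions imply \eqref{thick}, and under \eqref{thick} they hold for all small $b$. Under \eqref{half} they hold if $b^3+b<a_0$. If $a=a_0$ a.e.\ in $(x_0,\infty)$, they hold only in that case.
\end{theorem}

\pf Let $\|u_0\|\le1$. By \eqref{kato2}, $\|u\|_{L^2(0,T;H^1_b)}\le C_T\|u_0\|_{L^2_b}$. The difference $u-S(t)u_0$ solves the linear problem with zero data and source $-(u^2/2)_x$, and
\[
\|u^2\|_{L^2_b}\le\|u\|\sup e^{bx}|u|\le C\|u_0\|\,\|u\|_{H^1_b}.
\]
Multiply its equation by $e^{2bx}(u-S(t)u_0)$, integrate the source term by parts, and use Gronwall's lemma. This gives
\begin{equation}\label{pert}
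\|u(T)-S(T)u_0\|_{L^2_b}\le C_T\|u_0\|\,\|u_0\|_{L^2_b}.
\end{equation}
Applying \eqref{pert} to $\epsilon u_0$ and letting $\epsilon\to0$, we see that (iii) implies (i). In the same way, \eqref{main0} implies $\|S(t)u_0\|\le Ce^{-\nu t}\|u_0\|$. It is clear that (ii) implies (iii).

Multiplication by $e^{bx}$ turns the generator of $S(t)$ into
\[
B=-(\partial_x-b)-(\partial_x-b)^3-a,
\]
acting in $L^2(\R^+)$. The functions \eqref{phin} satisfy $B\varphi_n=(b^3+b-a)\varphi_n+O(1/n)$ in $L^2$, for any choice of $y_n\ge0$. If \eqref{thick} fails, the positive number $b^3+b$ therefore lies in the spectrum of $B$, and (i) fails. If $a=a_0$ in $(x_0,\infty)$, the choice $y_n=x_0$ shows that $b^3+b-a_0$ lies in the spectrum. In that case (i) requires $b^3+b<a_0$.

Assume (i). Then \eqref{thick} holds, and hence so does \eqref{main0}. Choose $T$ such that the norm of $S(T)$ in $L^2_b$ is at most $1/4$, and $\eta\le1$ with $C_T\eta\le1/4$. By \eqref{main0}, $\|u(t)\|\le\eta$ for $t\ge t_*:=C(1+\|u_0\|^{4/3})$. For such $t$, \eqref{pert} gives $\|u(t+T)\|_{L^2_b}\le\frac12\|u(t)\|_{L^2_b}$. On $[0,t_*+T]$, \eqref{kato2} and \eqref{main0} give
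\[
\|u(t)\|_{L^2_b}\le\exp\big(Ct+C\|u_0\|^{4/3}\big)\|u_0\|_{L^2_b}.
\]
This proves (ii).

Under \eqref{thick}, Claim 3 with $w=e^{2bx}$ gives (iii) for $b\le\kappa_0/4$. Finally, assume \eqref{half} and $b^3+b<a_0$. Integration by parts gives $(By,y)\le(b^3+b)\|y\|^2-\int ay^2$. So $y=e^{bx}S(t)u_0$ satisfies
\[
\frac d{dt}\|y\|^2\le-2(a_0-b^3-b)\|y\|^2+2a_0e^{2bx_0}\|S(t)u_0\|^2 .
\]
The last term decays exponentially, and (i) follows.
\qed

\subsection{Optimality of the dependence on the data}

A large soliton travels far before it is damped. We make this precise by following the lowest eigenvalue of the Lax operator in front of a moving barrier. A similar computation for Dirichlet eigenvalues on a bounded interval appears in \cite[Lemma 3.1]{ZL}.

\begin{proposition}\label{sharp}
Let $a\in L^\infty(\R^+)$, $a\ge0$. There are $t_0,c>0$ such that, for all large $k$, the solution with $u_0=12k^2\operatorname{sech}^2(k(x-2))\,{\bf 1}_{(0,4)}$ satisfies
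\[
\|u(t_0)\|_{L^2(ck^2,\infty)}\ge ck^{3/2}.
\]
\end{proposition}

The norms $\|u_0\|$, $\|u_0\|_m$ and $\|u_0\|_{L^2_b}$ are all of order $k^{3/2}$. Hence the exponent $1+2m/3$ in \eqref{mainm} cannot be lowered for $m>0$, and neither can the exponent $4/3$ in Theorem \ref{thmB}.

\medskip
\pf Let $q=-u/6$, so that $\|q(t)\|^2\le\frac{16}3k^3$, and let $V=e^{k^2t-x}$. Let $\lambda(t)$ be the bottom of the spectrum of $-\partial_x^2+q+V$ on $\R^+$ with the Dirichlet condition. A cut-off of $\operatorname{sech}(k(x-2))$ shows that $\lambda(0)\le-k^2+O(1)$.

We work on the maximal initial time interval on which $\lambda\le-0.98k^2$. There $\lambda$ is a simple eigenvalue, and its normalized positive eigenfunction $\psi$ is continuous in $t$ with values in $H^2$. Put $g=\psi^2\in H^2_0$ and $U=V-\lambda$. We use the sharp inequality
\[
\|\zeta\|_{L^4}^4\le3^{-1/2}\|\zeta\|^3\|\zeta'\|
\]
of Sz.-Nagy \cite{Nagy}. Applied to $\psi$, it gives
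\begin{equation}\label{psi}
\|\psi'\|^2+\int Vg+|\lambda|=-\int qg\le Ck^2,\qquad\|g\|\le Ck^{1/2}.
\end{equation}

The variational principle places $\lambda(t)-\lambda(s)$ between the integrals of $(q+V)(t)-(q+V)(s)$ against $g(t)$ and against $g(s)$. Since $q_t\in L^2_{loc}(H^{-2})$, the function $\lambda$ is absolutely continuous, and $\lambda'=\langle q_t,g\rangle+k^2\int Vg$. For a.e.\ $t$ we have $q\in H^1_0$ and $g'''=4(q+U)g'+2(q+U)'g$. Using the equation for $q$, and then $q\psi=\psi''-U\psi$, we find
\begin{align*}
\langle q_t,g\rangle&=\int q\,(g'+4Ug'-2Vg-ag)\\
&=-(1+4U(0))\psi'(0)^2+\int V\big(4\psi'^2-8Ug-2qg-g\big)-\int aqg .
\end{align*}

Let $\zeta=\sqrt V\psi$, and put $N=\|\zeta\|^2$, $A=\|\zeta'\|^2$ and $P=\int U\zeta^2$. Then $P\ge0.98k^2N$ and $\int V\psi'^2=A+N/4$. Multiplying the eigenvalue equation by $V\psi$ gives
\begin{equation}\label{AP}
A+P=-\int q\zeta^2+\frac N4 .
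\end{equation}
With \eqref{psi}, it follows that
\[
\lambda'\le\Big(k^2+\frac12\Big)N+6(A-P)+Ck^2 .
\]
By \eqref{AP} and the inequality of Sz.-Nagy, the ratio $s=A/P$ satisfies
\[
1+s\le4\cdot3^{-3/4}(0.98)^{-3/4}s^{1/4}+O(k^{-2})\le1.8\,s^{1/4}+O(k^{-2}).
\]
The function $1+s-1.8s^{1/4}$ is positive at $s=2/3$ and increasing beyond. Hence $s\le2/3$ for large $k$. Thus $6(A-P)\le-2P\le-1.96k^2N$, and so $\lambda'\le Ck^2$. Consequently $\lambda\le-0.98k^2$ on an interval $[0,t_0]$, with $t_0>0$ independent of $k$.

Let $t=t_0$ and $X=k^2t_0/2$. By \eqref{psi}, $\int_0^Xg\le Ck^2e^{-X}$, and therefore $\int_0^X|q|g\to0$ as $k\to\infty$. We conclude that
\[
0.98k^2\le-\int qg\le o(1)+Ck^{1/2}\|q(t_0)\|_{L^2(X,\infty)},
\]
which is the desired bound.
\qed

\begin{thebibliography}{99}

\bibitem{BK} T. Buckmaster and H. Koch, \emph{The Korteweg--de Vries equation at $H^{-1}$ regularity}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 32 (2015), 1071--1098.

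\bibitem{CDFN} M. M. Cavalcanti, V. N. Domingos Cavalcanti, A. Faminskii and F. Natali, \emph{Decay of solutions to damped Korteweg--de Vries type equation}, Appl. Math. Optim. 65 (2012), 221--251.

\bibitem{KPV} C. E. Kenig, G. Ponce and L. Vega, \emph{Well-posedness and scattering results for the generalized Korteweg--de Vries equation via the contraction principle}, Comm. Pure Appl. Math. 46 (1993), 527--620.

\bibitem{KV} R. Killip and M. Vi\c{s}an, \emph{KdV is well-posed in $H^{-1}$}, Ann. of Math. 190 (2019), 249--305.

\bibitem{LRZ} C. Laurent, L. Rosier and B.-Y. Zhang, \emph{Control and stabilization of the Korteweg--de Vries equation on a periodic domain}, Comm. Partial Differential Equations 35 (2010), 707--744.

\bibitem{LP} F. Linares and A. F. Pazoto, \emph{Asymptotic behavior of the Korteweg--de Vries equation posed in a quarter plane}, J. Differential Equations 246 (2009), 1342--1353.

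\bibitem{Miura} R. M. Miura, \emph{Korteweg--de Vries equation and generalizations. I. A remarkable explicit nonlinear transformation}, J. Math. Phys. 9 (1968), 1202--1204.

\bibitem{MP} C. Mu\~noz and G. Ponce, \emph{Breathers and the dynamics of solutions in KdV type equations}, Comm. Math. Phys. 367 (2019), 581--598.

\bibitem{NWX} J. Niu, M. Wang and S. Xiang, \emph{The periodic KdV with control on space-time measurable sets}, arXiv:2507.13740.

\bibitem{Paz} A. F. Pazoto, \emph{Unique continuation and decay for the Korteweg--de Vries equation with localized damping}, ESAIM Control Optim. Calc. Var. 11 (2005), 473--486.

\bibitem{PR} A. F. Pazoto and L. Rosier, \emph{Uniform stabilization in weighted Sobolev spaces for the KdV equation posed on the half-line}, arXiv:1002.1127.

\bibitem{PMVZ} G. Perla Menzala, C. F. Vasconcellos and E. Zuazua, \emph{Stabilization of the Korteweg--de Vries equation with localized damping}, Quart. Appl. Math. 60 (2002), 111--129.

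\bibitem{RZ} L. Rosier and B.-Y. Zhang, \emph{Global stabilization of the generalized Korteweg--de Vries equation posed on a finite domain}, SIAM J. Control Optim. 45 (2006), 927--956.

\bibitem{Nagy} B. Sz.-Nagy, \emph{\"Uber Integralungleichungen zwischen einer Funktion und ihrer Ableitung}, Acta Sci. Math. (Szeged) 10 (1941), 64--74.

\bibitem{WZ} M. Wang and D. Zhou, \emph{Exponential decay for the KdV equation on $\R$ with new localized dampings}, Proc. Roy. Soc. Edinburgh Sect. A 153 (2023), 1073--1098.

\bibitem{ZL} Y. Zhuo and Z. Liu, \emph{Obstructions to local null controllability of the KdV equation at all critical lengths}, arXiv:2612.11055.

\end{thebibliography}
\end{document}
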